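\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Holim}{\operatorname{Holim}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Rep}{\operatorname{Rep}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{opr}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ques}{Question}
\newtheorem{setup}{Setup}

\begin{document}

\title{Silting t-structures without Brown representability for the dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\bf We prove that, in the homotopy category of any presentable stable $\infty$-category, equivalence classes of silting objects are in bijection with nondegenerate co-smashing t-structures whose heart has a projective generator. This covers all well generated algebraic triangulated categories. Earlier versions of the bijection assume Brown representability for the dual. We also remove that assumption from the description of partial silting t-structures due to Nicol\'as, Saor\'in and Zvonareva in two further cases: for set-generated t-structures in any well generated category, and for hearts with a cogenerator in any triangulated category with products and coproducts.

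Two examples mark the limits of these results. The first shows that the description fails in a general triangulated category with products and coproducts. The second is a t-structure, generated by a set and by its co-heart, whose heart is not locally small. It answers a question of the same authors in the negative.}
\end{abstract}

{\bf Mathematics Subject Classification:} 18G80, 18E10, 18N60.

\section{Introduction}

Silting objects go back to Keller and Vossieck \cite{KV}. Their relation with t-structures became a precise bijection, for finite dimensional algebras, in the work of K\"onig and Yang \cite{KY}. Noncompact silting objects in arbitrary triangulated categories with coproducts were introduced by Psaroudakis and Vit\'oria \cite{PV} and by Nicol\'as, Saor\'in and Zvonareva \cite{NSZ}. Each of them generates a t-structure whose heart has a projective generator, and one wants to recognize the t-structures which arise in this way.

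The first main theorem of \cite{NSZ} gives such criteria. Two of them carry a side condition, which we print in italics. A t-structure $\tau$ in $\D$, with heart $\HH$, is generated by a partial silting object if and only if it is generated both by a set and by its co-heart, \emph{and $\HH$ is locally small}. \emph{If $\D$ satisfies Brown representability for the dual}, this is also equivalent to the following intrinsic condition:
\begin{enumerate}
\item[$(\dagger)$] $\tau$ is left nondegenerate, $\HH$ has a projective generator, and the cohomological functor $H^0:\D\longrightarrow\HH$ preserves products.
\end{enumerate}

Brown representability for the dual holds in compactly generated categories \cite{Kr}, but the theory of well generated categories in \cite{N} does not provide it. The related results of Angeleri H\"ugel, Marks and Vit\'oria \cite{AMV} on silting t-structures, and of Bondarko \cite{Bo1,Bo2} on weight structures adjacent to co-smashing t-structures, rest on it as well. Breaz \cite{Br} decides without representability whether a given object is silting; our problem is to construct the object. Concerning the other side condition, \cite[Question 1]{NSZ} asks whether local smallness can be omitted. It can in well generated categories, since Saor\'in \cite{Sa} proved that hearts of set-generated t-structures have generators there.

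We examine both side conditions. Call $\D$ \emph{presentable} when it is the homotopy category of a presentable stable $\infty$-category. Our results are the following.

\medskip
- {\it (Part of Theorem \ref{thm.main} and Corollary \ref{cor.silting}) If $\D$ is presentable, then equivalence classes of silting objects are in bijection with nondegenerate co-smashing t-structures whose heart has a projective generator. More generally, $(\dagger)$ characterizes the partial silting t-structures among those which are right nondegenerate, smashing or co-smashing.}

\medskip
- {\it (Part of Theorem \ref{thm.main}) If $\D$ is any well generated category, then $\tau$ is partial silting if and only if it is generated by a set and satisfies $(\dagger)$. If $\D$ is any triangulated category with products and coproducts and $\HH$ has a cogenerator, then $\tau$ is partial silting if and only if it satisfies $(\dagger)$.}

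\medskip
- {\it (Theorems \ref{thm.nolift} and \ref{thm.large}) In general, neither side condition can be omitted. In particular, \cite[Question 1]{NSZ} has a negative answer.}

\medskip
In the first statement the t-structure is not assumed to be generated by a set, and no large cardinal axiom is used. The second statement frees the bijections of \cite{NSZ} for module hearts from all representability assumptions (Corollary \ref{cor.modules}). We do not settle whether $(\dagger)$ alone suffices for every t-structure in every well generated category. Question \ref{ques} records what is left; for presentable categories the answer is affirmative under Vop\v{e}nka's principle.

The proof of the first statement replaces the solution set condition by a bound on the cardinality of certain stable images. The bound comes from reduced products. This step is modelled on the theory of Mittag-Leffler modules, and especially on the stationarity results for classes closed under products and direct limits (see \cite{AH} and \cite{Sr}).

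Section \ref{sect.prelim} fixes the terminology. Section \ref{sect.criterion} contains the corepresentability criterion, and in Section \ref{sect.lifting} we lift projective objects from the heart to the co-heart. The main theorem and the bijections are in Section \ref{sect.bijection}. Sections \ref{sect.nolift} and \ref{sect.large} construct the two examples.

\section{Preliminaries and terminology}\label{sect.prelim}

We work in ZFC. Categories have Hom sets, and products and coproducts are indexed by sets. An abelian category is \emph{locally small} if each object has only a set of subobjects. This holds whenever there is a generator.

Let $\tau=(\U,\U^\perp[1])$ be a t-structure in a triangulated category $\D$ (see \cite{BBD}). We put $\D^{\leq n}=\U[-n]$ and $\D^{\geq n}=\U^\perp[1-n]$. The truncation functors are $\tau^{\leq n}$ and $\tau^{\geq n}$, the heart is $\HH$, and the cohomology functors are $H^n:\D\longrightarrow\HH$. The \emph{co-heart} is $\U\cap{}^\perp(\U[1])$. We also put
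$$\N=\bigcap_{n\in\mathbb Z}\D^{\geq n}.$$
This is a triangulated subcategory contained in $\U^\perp$. The t-structure is \emph{right nondegenerate} if $\N=0$, \emph{left nondegenerate} if $\bigcap_n\D^{\leq n}=0$, and \emph{nondegenerate} if both hold. It is \emph{smashing} if $\U^\perp$ is closed under coproducts, and \emph{co-smashing} if $\U$ is closed under products.

An object of $\D^{\leq n}$ killed by $H^n$ lies in $\D^{\leq n-1}$, and dually. Hence $\tau^{\geq 0}X\in\N$ whenever $H^n(X)=0$ for all $n\geq0$. If $\tau$ is left nondegenerate and $H^n(X)=0$ for all $n\leq 0$, then $X\in\U^\perp$. If $\D$ has products, then so has $\HH$, the product of the $M_i$ in $\HH$ being $\tau^{\leq0}\prod M_i$. If moreover $\tau$ is co-smashing, then $H^0$ preserves products.

A class $\mathcal S$ \emph{generates} $\tau$ if $\U^\perp$ consists of the objects $Y$ with $\Hom_\D(S,Y[n])=0$ for all $S\in\mathcal S$ and $n\leq0$. Suppose that $\D$ has coproducts. A set or an object is \emph{partial silting} if it generates a t-structure and lies in its co-heart. We then call the t-structure partial silting too. The set or object is \emph{silting} if, in addition, $\N=0$; in that case the t-structure is nondegenerate and co-smashing. The co-heart of the t-structure generated by a partial silting set $\mathcal T$ is $\operatorname{Add}(\mathcal T)$, and two such sets are \emph{equivalent} when they give the same co-heart, that is, the same t-structure. See \cite[Section 4]{NSZ} for these facts and for the terms \emph{self-small} and \emph{classical}.

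For a projective object $P$ of $\HH$, consider the cohomological functor
$$F_P=\Hom_\HH(P,H^0(?)):\D\longrightarrow\mathrm{Ab}.$$
We say that $P$ \emph{lifts} if $P\cong H^0(T)$ for some $T$ in the co-heart. The next lemma is contained in the proof of \cite[Theorem 1]{NSZ}.

\begin{lem}\label{lem.lift}
The object $P$ lifts if and only if $F_P$ is corepresentable. If $\tau$ is left nondegenerate and a projective generator $P$ lifts to $T$, then $T$ generates $\tau$.
\end{lem}
\begin{proof}
For $T$ in the co-heart we have natural isomorphisms
$$\Hom_\D(T,X)\cong\Hom_\D(T,\tau^{\leq0}X)\cong\Hom_\D(T,H^0X)\cong\Hom_\HH(H^0T,H^0X).$$
Conversely, $F_P$ vanishes on $\U^\perp$ and on $\U[1]$. So a corepresenting object $T$ lies in the co-heart, and $H^0T\cong P$ by Yoneda's lemma. Finally, if $P$ is a generator and $\Hom_\D(T,Y[n])=0$ for all $n\leq0$, then $H^n(Y)=0$ for these $n$, and so $Y\in\U^\perp$.
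\end{proof}

The \emph{fibre} of $f:X\to Y$ is the morphism $X'\to X$ in a triangle $X'\to X\to Y\stackrel{+}{\to}$, or its domain. The homotopy limit $\Holim Y_n$ of a tower is the fibre of $1-\mathrm{shift}:\prod Y_n\to\prod Y_n$. For each $X$ there is the Milnor exact sequence
$$0\to{\varprojlim}^1\Hom_\D(X[1],Y_n)\to\Hom_\D(X,\Holim Y_n)\to\varprojlim\Hom_\D(X,Y_n)\to0.$$

The presentable triangulated categories are the homotopy categories of stable combinatorial model categories. They are well generated, and they include all well generated algebraic categories \cite{Po}. In a presentable $\D$, diagrams and colimits are taken in a fixed presentable stable $\infty$-category with homotopy category $\D$. We use the following standard facts (see \cite[Chapter 5]{HTT} and \cite[Section 1.2.1]{HA}).
\begin{enumerate}
\item[i)] For every large enough regular cardinal $\kappa$, each object is the colimit of a diagram of $\kappa$-compact objects indexed by a $\kappa$-directed poset. Up to isomorphism, there is only a set of $\kappa$-compact objects.
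\item[ii)] Each object $G$ is $\kappa$-compact for large $\kappa$, and then $\Hom_\D(G,?)$ takes $\kappa$-filtered colimits to direct limits.
\item[iii)] Aisles are closed under colimits, and truncation triangles can be formed functorially on diagrams.
\end{enumerate}

\section{A corepresentability criterion}\label{sect.criterion}

No t-structure or enhancement is involved in this section.

\begin{setup}\label{setup1}
$\D$ is a triangulated category with products, and $F:\D\longrightarrow\mathrm{Ab}$ is a covariant cohomological functor which preserves products. We fix an object $G$ such that $G\cong G[1]$ and $h:=\Hom_\D(G,?)$ reflects isomorphisms.
\end{setup}

If $\D$ is well generated, we can take for $G$ the coproduct of all shifts of a set of generators.

A \emph{pointed object} is an object $X$ with an element $x\in F(X)$, its \emph{point}. A morphism $f$ is \emph{pointed} if $F(f)$ preserves the points. A \emph{refinement} of $X$ is a pointed morphism $X'\to X$. A product of pointed objects has a unique point making the projections pointed.

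\begin{lem}\label{lem.refine}
Let $X$ be a pointed object. The following assertions hold:
\begin{enumerate}
\item If $f:X\to Y$ is a morphism of $\D$ and $F(f)$ kills the point, then the fibre of $f$ can be made into a refinement of $X$.
\item Two pointed morphisms $X\to Y$ agree on some refinement of $X$.
\item Given a set of refinements $f_i:X_i\to X$, some refinement of $X$ factors through each $f_i$ by a pointed morphism.
\item The homotopy limit of a tower of pointed morphisms has a point making all projections pointed.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion 1 holds because $F$ is cohomological. For 2, apply it to the difference of the two morphisms. For 3, apply it to the morphism $X\times\prod_i X_i\to\prod_iX$ with components $f_i\circ\mathrm{pr}_i-\mathrm{pr}_X$. For 4, apply it to $1-\mathrm{shift}$.
\end{proof}

\begin{opr}
The \emph{stable image} $I(X)$ of a pointed object $X$ is the subgroup of those elements of $h(X)$ which lift to every refinement of $X$. A refinement $X'\to X$ is \emph{deep} if the image of $h(X')\to h(X)$ equals $I(X)$.
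\end{opr}

\begin{lem}\label{lem.stable}
Every pointed object has a deep refinement. A pointed morphism $f:Y\to X$ induces a surjection $I(Y)\to I(X)$, and this surjection does not depend on $f$.
\end{lem}
\begin{proof}
For each element of the set $h(X)\setminus I(X)$ choose a refinement to which it does not lift. Lemma \ref{lem.refine}(3) then gives a deep refinement.

For any refinement $X'\to X$, Lemma \ref{lem.refine}(3) gives a refinement of $Y$ whose composition with $f$ factors through $X'$. Hence $h(f)$ maps $I(Y)$ into $I(X)$. If $Y'\to Y$ is deep, then each element of $I(X)$ lifts to $h(Y')$, and so comes from $I(Y)$. Independence of $f$ follows from Lemma \ref{lem.refine}(2).
\end{proof}

The equivalence of the first two assertions below is the known triangulated form of Freyd's solution set criterion (see \cite[Theorem 3]{Mo}). The third assertion is the one we shall verify in the presentable case.

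\begin{prop}\label{prop.criterion}
In Setup \ref{setup1}, the following assertions are equivalent:
\begin{enumerate}
\item $F$ is corepresentable.
\item There is a set $\mathcal S$ of pointed objects such that every pointed object has a refinement with domain in $\mathcal S$.
\item There is a cardinal $\mu$ such that $|I(X)|\leq\mu$ for all pointed objects $X$.
\end{enumerate}
\end{prop}
\begin{proof}
$1)\Longrightarrow2)$ Take the corepresenting object with its universal element.

$2)\Longrightarrow3)$ By Lemma \ref{lem.stable}, each $I(X)$ is a quotient of $I(S)$ for some $S\in\mathcal S$.

$3)\Longrightarrow1)$ We may assume that $\mu$ is infinite. The proof has three steps.

\emph{Step a) There is a pointed object $Z$ such that $I(Y)\to I(Z)$ is bijective for every refinement $Y\to Z$.} Suppose not. We construct pointed objects $X_\xi$ for $\xi\leq\mu^+$. Start with any $X_0$. Let $X_{\xi+1}\to X_\xi$ be a refinement which is not injective on stable images. At a limit ordinal, take the product of the earlier objects. For all $\xi<\eta$ there is a pointed morphism $X_\eta\to X_\xi$. By Lemma \ref{lem.stable}, the induced maps of stable images are surjective and compatible with each other. So the kernels of the maps $I(X_{\mu^+})\to I(X_\xi)$ form a strictly decreasing chain of length $\mu^+$. This contradicts $|I(X_{\mu^+})|\leq\mu$.

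\emph{Step b) If $Y$ admits a pointed morphism to $Z$, then there is a refinement $Y^\natural\to Y$ such that $h(Y^\natural)\to h(Y)$ is injective with image $I(Y)$.} Choose a tower $Y=Y_0\leftarrow Y_1\leftarrow\cdots$ of deep refinements, and let $Y^\natural$ be its homotopy limit, pointed by Lemma \ref{lem.refine}(4). The map $h(Y_{n+1})\to h(Y_n)$ has image $I(Y_n)$. By step a), it restricts to a bijection $I(Y_{n+1})\to I(Y_n)$. So the tower $h(Y_n)$ is Mittag-Leffler, and its limit projects isomorphically onto $I(Y_0)$. Since $G\cong G[1]$, the Milnor sequence gives the claim.

\emph{Step c) The object $T=Z^\natural$, with its point $t$, corepresents $F$.} Let $Y\to T$ be a refinement, and let $u$ be the composition $Y^\natural\to Y\to T$. By steps a) and b), both $h(Y^\natural)\to h(Z)$ and $h(T)\to h(Z)$ are injective with image $I(Z)$. Hence $h(u)$ is bijective and $u$ is an isomorphism. It follows that every refinement of $T$ has a pointed section.

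Now consider the map $\Hom_\D(T,X)\to F(X)$, $f\mapsto F(f)(t)$. Given $x\in F(X)$, point $X$ by $x$. A pointed section of the projection $T\times X\to T$ gives a preimage of $x$. If $F(f)(t)=0$, then the fibre of $f$ is a refinement of $T$. It therefore has a section, and so $f=0$.
\end{proof}

\section{Lifting projective objects to the co-heart}\label{sect.lifting}

We give three independent sufficient conditions for a projective object to lift.

\begin{setup}\label{setup2}
$\D$ is a triangulated category with products, $\tau$ is a t-structure such that $H^0:\D\longrightarrow\HH$ preserves products, and $P$ is a projective object of $\HH$. Pointed objects refer to the functor $F=F_P$, which preserves products.
\end{setup}

\begin{prop}\label{prop.presentable}
In Setup \ref{setup2}, let $\D$ be presentable. Suppose that $\tau$ is co-smashing, or that $\N$ is closed under $\kappa$-filtered colimits for some regular cardinal $\kappa$. Then $P$ lifts.
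\end{prop}
\begin{proof}
Fix $G$ as in Setup \ref{setup1}. Choose $\kappa$, or enlarge it, so that $G$ is $\kappa$-compact and fact i) of Section \ref{sect.prelim} holds. Call a morphism $G\to K$ a \emph{ghost} if its composition with every morphism from $K$ to an object of $\U[1]$ is zero. By Lemma \ref{lem.lift} and Proposition \ref{prop.criterion}, it is enough to bound the stable images.

\emph{Step a) For any pointed object $X$, each $g\in I(X)$ factors as $G\to K\to X$, where $K$ is $\kappa$-compact and $G\to K$ is a ghost.}

Write $X=\colim_{j\in J}X_j$, with $J$ a $\kappa$-directed poset and all $X_j$ $\kappa$-compact. The morphism $g$ factors through some $X_{j_0}$. Replacing $J$ by $\{j\geq j_0\}$, we obtain compatible lifts $g_j:G\to X_j$ of $g$. Suppose that no $g_j$ is a ghost. Choose morphisms $f_j:X_j\to B_j$ with $B_j\in\U[1]$ and $f_jg_j\neq0$. They need not be compatible with each other.

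Let $(W_j)_{j\in J}$ be the right Kan extension of the family $(B_j)$ along the inclusion of the discrete set $J$ into the poset $J$. Thus
$$W_j=\prod_{i\geq j}B_i,$$
and the transition maps are the projections. By adjunction, the family $(f_j)$ gives a morphism of diagrams $(X_j)\to(W_j)$. The $i$-th coordinate of $X_j\to W_j$ is the composition $X_j\to X_i\to B_i$. Passing to colimits, we get a morphism $f:X\to W:=\colim W_j$. We have
$$h(W)\cong\varinjlim_j\,\prod_{i\geq j}h(B_i),$$
and $fg$ is the class of the family $(f_ig_i)_i$. Every member of this family is nonzero, so $fg\neq0$.

We claim that $H^0(W)=0$. If $\tau$ is co-smashing, then all $W_j$ lie in $\U[1]$, and hence so does $W$. In the other case, note that $H^n(W_j)=0$ for $n\geq0$, because $H^0$ preserves products. Hence $\tau^{\geq0}W_j\in\N$. In the triangle
$$\colim\tau^{\leq-1}W_j\longrightarrow W\longrightarrow\colim\tau^{\geq0}W_j\stackrel{+}{\longrightarrow}$$
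the first term is then in $\U[1]$ and the third is in $\N$. This proves the claim.

So $F(W)=0$, and the fibre of $f$ is a refinement of $X$ by Lemma \ref{lem.refine}(1). As $fg\neq0$, the morphism $g$ does not lift to it. This contradicts $g\in I(X)$.

\emph{Step b) Every pointed object $(X,x)$ has a refinement whose domain fits in a triangle $B\to X'\stackrel{p}{\to}P\stackrel{+}{\to}$ with $B\in\U[1]$.}

Replacing $X$ by $\tau^{\leq0}X$, we may assume $X\in\U$. Consider the truncation triangle $B\to X\to H^0X\stackrel{w}{\to}B[1]$, with $B=\tau^{\leq-1}X$. Complete $wx:P\to B[1]$ to a triangle $B\to X'\stackrel{p}{\to}P\to B[1]$. There is a morphism $X'\to X$ which, together with $1_B$ and $x$, gives a morphism of triangles. Since $H^0(p)$ is invertible, we can point $X'$ by its inverse. Then $X'\to X$ is a refinement.

\emph{Step c) The stable images are bounded.}

By Lemma \ref{lem.stable}, we only need to bound $|I(X')|$ for $X'$ as in step b). Let $\mathcal K$ be a set of representatives of the $\kappa$-compact objects. By step a), write each $g\in I(X')$ as $g=\varphi\gamma$, where $\gamma:G\to K$ is a ghost, $K\in\mathcal K$ and $\varphi:K\to X'$. The triple $(K,\gamma,p\varphi)$ determines $g$. Indeed, if $p\varphi=p\varphi'$, then $\varphi-\varphi'$ factors through $B\in\U[1]$, and so $\varphi\gamma=\varphi'\gamma$. Therefore
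$$|I(X')|\leq\sum_{K\in\mathcal K}|\Hom_\D(G,K)|\cdot|\Hom_\D(K,P)|,$$
and the right hand side does not depend on $X'$.
\end{proof}

When $\tau$ is known to be generated by a set, no enhancement is needed.

\begin{prop}\label{prop.wellgen}
In Setup \ref{setup2}, suppose that $\D$ is well generated and that $\tau$ is generated by a set. Then $P$ lifts.
\end{prop}
\begin{proof}
Choose a regular cardinal $\alpha$ such that $\D$ is $\alpha$-compactly generated, and such that $P$ and the generators of $\tau$ are $\alpha$-compact in the sense of \cite{N}. The $\alpha$-compact objects form an essentially small triangulated subcategory. By \cite[Lemma 2.2 and Theorem 2.3]{N2}, every morphism from an $\alpha$-compact object to an object of $\U$ factors through an $\alpha$-compact object of $\U$.

Let $(X,x)$ be pointed. We may assume $X\in\U$. With the notation of step b) above, $wx:P\to B[1]$ factors through an $\alpha$-compact object $Y\in\U[2]$. The fibre $q:K\to P$ of $P\to Y$ has $\alpha$-compact domain, and $H^0(q)$ is invertible. Since $wxq=0$, the morphism $xq:K\to H^0X$ lifts to $X$. Pointing $K$ by $H^0(q)^{-1}$, we get a refinement $K\to X$. So assertion 2 of Proposition \ref{prop.criterion} holds, and Lemma \ref{lem.lift} applies.
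\end{proof}

The last condition concerns only the heart. Here we build the lift by a Postnikov tower.

\begin{prop}\label{prop.cogen}
In Setup \ref{setup2}, suppose that $\tau$ is left nondegenerate and that $\HH$ is locally small and has a cogenerator. Then $P$ lifts.
\end{prop}
\begin{proof}
We begin with two consequences of the fact that $H^0$ preserves products.

First, let $(M_i)$ be a family in $\HH$. Then $H^n(\prod M_i)=0$ for $n>0$, so the cone of $\tau^{\leq0}\prod M_i\to\prod M_i$ lies in $\N$. Hence the functor $\Hom_\D(U,?[j]):\HH\to\mathrm{Ab}$ preserves products, for all $U\in\U$ and $j\in\mathbb Z$.

Second, let $(Y_n)$ be a tower such that, for each $m$, the maps $H^m(Y_{n+1})\to H^m(Y_n)$ are invertible for large $n$. Then $1-\mathrm{shift}$ is a split epimorphism on $\prod_nH^m(Y_n)$. Hence $H^m(\Holim Y_n)\cong\varprojlim_n H^m(Y_n)$ for all $m$.

\emph{Step a) There is a tower $P=T_0\leftarrow T_1\leftarrow\cdots$ in $\U$, with the fibre of $T_{n+1}\to T_n$ in $\HH[n+1]$, such that}
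$$\Hom_\D(T_n,M[j])=0\qquad\text{for all }M\in\HH\text{ and }1\leq j\leq n+1.$$

For $n=0$ this is the projectivity of $P$. Given $T_n$, the functor $E=\Hom_\D(T_n,?[n+2])$ on $\HH$ is left exact and preserves products. By the special adjoint functor theorem \cite[V.8]{ML}, it is corepresented by an object $Q\in\HH$. Let $\xi\in E(Q)$ be the universal element, and form the triangle
$$Q[n+1]\longrightarrow T_{n+1}\longrightarrow T_n\stackrel{\xi}{\longrightarrow}Q[n+2].$$
Composition with $\xi$ gives maps $\xi_j:\Hom_\D(Q,M[j-n-2])\to\Hom_\D(T_n,M[j])$, and there are exact sequences
$$0\to\operatorname{Coker}\xi_j\to\Hom_\D(T_{n+1},M[j])\to\operatorname{Ker}\xi_{j+1}\to0.$$
For $1\leq j\leq n+1$ the domain and codomain of $\xi_j$ vanish, and $\xi_{n+2}$ is bijective. It remains to see that $\xi_{n+3}$ is injective. An element of its kernel is the class of an exact sequence $0\to M\to M'\to Q\to0$ in $\HH$ such that $\xi$ lifts to $E(M')$. By universality of $\xi$, such a lift gives a section of $M'\to Q$. So the class is zero.

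\emph{Step b) The object $T=\tau^{\leq0}\Holim T_n$ satisfies $H^0T\cong P$ and $\Hom_\D(T,M[j])=0$ for all $M\in\HH$ and $j\geq1$.}

By the second observation, $T\to T_n$ is invertible on $H^m$ for $m\geq-n$. Its cone is in $\U$, and therefore in $\D^{\leq-n-1}$. So $\Hom_\D(T,M[j])\cong\Hom_\D(T_n,M[j])$ for $n>j$, and step a) applies.

\emph{Step c) $T$ lies in the co-heart.}

Let $Y\in\U[1]$ and put $Y_n=\tau^{\geq-n}Y$ for $n\geq0$. The truncation maps give a morphism $Y\to\Holim Y_n$, which is invertible on all $H^m$. By left nondegeneracy its cone lies in $\N$. Hence $\Hom_\D(T,Y)\cong\Hom_\D(T,\Holim Y_n)$. Now $Y_0=0$, and the fibre of $Y_{n+1}\to Y_n$ lies in $\HH[n+1]$. By step b), all groups $\Hom_\D(T,Y_n)$ vanish and all maps $\Hom_\D(T[1],Y_{n+1})\to\Hom_\D(T[1],Y_n)$ are surjective. The Milnor sequence gives $\Hom_\D(T,Y)=0$.
\end{proof}

\section{The silting bijections}\label{sect.bijection}

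We can now prove the main result.

\begin{thm}\label{thm.main}
Let $\D$ be a triangulated category with products and coproducts, and let $\tau$ be a t-structure in $\D$ with heart $\HH$. Suppose that one of the following conditions holds:
\begin{enumerate}
\item[a)] $\D$ is presentable and $\N$ is closed under $\kappa$-filtered colimits for some regular cardinal $\kappa$ (for instance, $\tau$ is right nondegenerate or smashing);
\item[b)] $\D$ is presentable and $\tau$ is co-smashing;
\item[c)] $\D$ is well generated and $\tau$ is generated by a set;
\item[d)] $\HH$ has a cogenerator.
\end{enumerate}
Then the following assertions are equivalent:
\begin{enumerate}
\item $\tau$ is generated by a partial silting object.
\item $\tau$ is left nondegenerate, $\HH$ has a projective generator, and $H^0$ preserves products.
\end{enumerate}
\end{thm}
\begin{proof}
Regarding the examples in a), note that if $\tau$ is smashing, then $\N$ is a localizing subcategory, and so it is closed under all colimits.

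$1)\Longrightarrow2)$ This is the implication $1)\Longrightarrow5)$ of \cite[Theorem 1]{NSZ}. As noted in its proof, it only requires $\D$ to have products and coproducts.

$2)\Longrightarrow1)$ Let $P$ be a projective generator. It lifts by Proposition \ref{prop.presentable} in cases a) and b), and by Proposition \ref{prop.wellgen} in case c). In case d) it lifts by Proposition \ref{prop.cogen}, since a heart with a generator is locally small. Now apply Lemma \ref{lem.lift}.
\end{proof}

\begin{rem}
The conditions on $\tau$ in a) and c) are necessary for assertion 1. For c) this is clear. For a), if $T$ generates $\tau$, then $\N$ consists of the objects right orthogonal to all shifts of $T$, and $T$ is $\kappa$-compact for some $\kappa$. So the theorem describes all partial silting t-structures in presentable categories and in well generated categories.
\end{rem}

\begin{cor}\label{cor.silting}
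Let $\D$ be presentable, for instance well generated and algebraic. Taking the generated t-structure gives a bijection between equivalence classes of silting objects and nondegenerate co-smashing t-structures whose heart has a projective generator. In particular, every such t-structure is generated by one object.
\end{cor}
\begin{proof}
The assignment is well defined and injective by \cite[Section 4]{NSZ}. A t-structure as in the statement satisfies assertion 2 of Theorem \ref{thm.main}. So it is generated by a partial silting object, which is silting because $\N=0$.
\end{proof}

The next corollary was obtained in \cite[Corollaries 1 and 4, Proposition 2]{NSZ} under Brown representability for $\D$, for its dual, or for both. See \cite[Section 9]{SS} and \cite[Corollary B.2]{GLSV} for statements related to assertion 3, also under additional hypotheses on $\D$. A \emph{module category} means the category of modules over a small preadditive category.

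\begin{cor}\label{cor.modules}
Let $\D$ be any triangulated category with products and coproducts. The following assertions hold:
\begin{enumerate}
\item Equivalence classes of self-small partial silting sets are in bijection with left nondegenerate t-structures whose heart is a module category and for which $H^0$ preserves products.
\item Equivalence classes of classical silting sets are in bijection with nondegenerate smashing and co-smashing t-structures whose heart is a module category. If such a t-structure exists, then $\D$ is compactly generated.
\item If $\tau$ is right nondegenerate, its heart is a Grothendieck category and $H^0$ preserves coproducts, then $\tau$ comes from a partial cosilting object, that is, from a partial silting object of $\D^{op}$.
\end{enumerate}
\end{cor}
\begin{proof}
By \cite[Theorem 1 and Corollary 3]{NSZ}, which need no representability here, self-small partial silting sets correspond to partial silting t-structures whose heart is a module category. The classical sets correspond to the smashing t-structures among these, and the silting sets to the right nondegenerate ones. Module categories have a projective generator and a cogenerator, so case d) of Theorem \ref{thm.main} gives assertions 1 and 2. A Grothendieck category has an injective cogenerator and a generator, so case d) applied to $\D^{op}$ gives assertion 3.
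\end{proof}

\begin{cor}\label{cor.vopenka}
Under Vop\v{e}nka's principle, assertions 1 and 2 of Theorem \ref{thm.main} are equivalent for every t-structure in a presentable triangulated category.
\end{cor}
\begin{proof}
By \cite{CGR}, the principle implies that every aisle in the homotopy category of a stable combinatorial model category is generated by one object. So case c) applies.
\end{proof}

The following cases remain undecided by our methods.

\begin{ques}\label{ques}
Does Corollary \ref{cor.vopenka} hold in ZFC? Does Corollary \ref{cor.silting} hold in well generated categories without an enhancement?
\end{ques}

A counterexample to the first statement would have to be right degenerate, neither smashing nor co-smashing, and not generated by a set, and its heart could not have a cogenerator.

\section{A projective generator which does not lift}\label{sect.nolift}

In this section we show that the hypotheses on $\D$ in cases a), b) and c) of Theorem \ref{thm.main}, and the cogenerator in case d), cannot simply be deleted. We use a classical source of limit-preserving functors which are not representable: a product indexed by all ordinals, whose factors eventually vanish on each given object.

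\begin{thm}\label{thm.nolift}
There is a triangulated category with products and coproducts and a t-structure in it which is nondegenerate, co-smashing and generated by two objects, whose heart has a projective generator, and which is not partial silting.
\end{thm}

Let $k$ be a finite field. Choose by recursion infinite cardinals $\lambda_\alpha$, one for each ordinal $\alpha$, such that $\lambda_\alpha>2^{\lambda_\beta}$ whenever $\beta<\alpha$. For a vector space $V$, let $\pi_\alpha:V^{\lambda_\alpha}\to\Psi_\alpha V$ be the quotient by the subspace of families which take fewer than $\lambda_\alpha$ values. The functor $\Psi_\alpha$ is additive, hence exact, and $\Psi_\alpha V=0$ when $|V|<\lambda_\alpha$.

Let $\A$ be the category of vector spaces $V$ equipped with linear maps $f_\alpha:\Psi_\alpha V\to V^{\lambda_\alpha}$ for all $\alpha$. Only a set of these maps have nonzero domain. Morphisms are the linear maps which commute with all $f_\alpha$. We put $e_\alpha=f_\alpha\pi_\alpha$, a natural endomorphism of $V^{\lambda_\alpha}$. The category $\A$ is abelian and has products. Kernels, cokernels and products are those of the underlying vector spaces.

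\begin{lem}\label{lem.hereditary}
The forgetful functor from $\A$ to sets has a left adjoint, and subobjects of projective objects of $\A$ are projective.
\end{lem}
\begin{proof}
Let $V\in\A$, and start with a subset of cardinality at most $\lambda_\alpha$. Take its span, and adjoin the coordinates of $e_\beta(m)$ for all $\beta\leq\alpha$ and all $\lambda_\beta$-families $m$ in that span. Repeat this $\lambda_\alpha^+$ times, taking unions at limits. The union $V'$ is a subspace of cardinality at most $2^{\lambda_\alpha}$. By regularity of $\lambda_\alpha^+$, it is closed under $e_\beta$ for $\beta\leq\alpha$. For $\beta>\alpha$, the map $e_\beta$ kills all families in $V'$, since $|V'|<\lambda_\beta$. So $V'$ is a subobject. This verifies the solution set condition of Freyd's adjoint functor theorem \cite[V.6]{ML}.

An extension of $A$ by $B$ in $\A$ splits as an extension of vector spaces. The off-diagonal parts of its structure maps give an identification, natural in $B$,
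$$\Ext^1_\A(A,B)\cong\operatorname{Coker}\Big(\Hom_k(A,B)\longrightarrow\prod_\alpha\Hom_k(\Psi_\alpha A,B^{\lambda_\alpha})\Big).$$
Hence $\Ext^1_\A(A,?)$ preserves epimorphisms. Free objects are projective, so $\A$ has enough projectives. It follows that every $A$ has projective dimension at most one.
\end{proof}

The free object $P$ on one element is a projective generator of $\A$, and coproducts of projective objects exist. By the lemma, the derived category $\D(\A)$ is the homotopy category of complexes of projective objects. So it has Hom sets and coproducts. It also has products, computed termwise on complexes, because products in $\A$ are exact. We view $\D(\A)$ and $\D(k)$ as stable $\infty$-categories through their usual dg enhancements.

For a complex $M$ over $\A$, let $\Phi_\alpha(M)$ be the mapping fibre of $1-\pi_\alpha f_\alpha$ on $\Psi_\alpha M$. This complex is zero for all large $\alpha$. So $\Phi=\prod_\alpha\Phi_\alpha$ is a well defined exact functor $\D(\A)\to\D(k)$. It takes $\D^{\geq0}(\A)$ into $\D^{\geq0}(k)$. Since $1-e_\alpha$ is the identity on $\operatorname{Ker}\pi_\alpha$, the complex $\Phi_\alpha(M)$ is naturally quasi-isomorphic to the mapping fibre of
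$$1-e_\alpha:M^{\lambda_\alpha}\longrightarrow M^{\lambda_\alpha}.$$
Therefore each $\Phi_\alpha$ preserves products, and so does $\Phi$.

\begin{proof}[Proof of Theorem \ref{thm.nolift}]
Consider the comma $\infty$-category of triples $X=(V,M,\varphi)$, where $V\in\D(k)$, $M\in\D(\A)$ and $\varphi:V\to\Phi(M)[-1]$. It is stable. It has coproducts and, as $\Phi$ preserves products, also products. Both are computed componentwise, and so are cones. Let $\D$ be its homotopy category. Morphisms in $\D$ fit into exact sequences
\begin{multline}\label{eq.comma}
\Hom(V,\Phi(M')[-2])\longrightarrow\Hom_\D(X,X')\\
\longrightarrow\Hom(V,V')\oplus\Hom(M,M')\longrightarrow\Hom(V,\Phi(M')[-1]),
\end{multline}
where the last map is $(u,v)\mapsto\varphi'u-\Phi(v)[-1]\varphi$. The two outer terms vanish if $V\in\D^{\leq0}(k)$ and $M'\in\D^{\geq0}(\A)$.

Define $\D^{\leq0}$ and $\D^{\geq0}$ by imposing the standard conditions on both $V$ and $M$. By \eqref{eq.comma}, there are no nonzero morphisms from $\D^{\leq0}$ to $\D^{\geq1}$. Given $X$, the restriction of $\varphi$ to $\tau^{\leq0}V$ lifts to $\Phi(\tau^{\leq0}M)[-1]$, because $\Phi(\tau^{\geq1}M)[-1]\in\D^{\geq2}(k)$. This gives an object of $\D^{\leq0}$ with a morphism to $X$ whose cone is in $\D^{\geq1}$. So we have a t-structure $\tau$, which is clearly nondegenerate and co-smashing. By \eqref{eq.comma}, its heart is $\operatorname{Mod}k\times\A$, and $(k,P)$ is a projective generator.

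The objects $(0,P,0)$ and $S=(k,0,0)$ generate $\tau$. Indeed, the first corepresents $X\mapsto H^0(M)$. If $M\in\D^{\geq1}(\A)$, then \eqref{eq.comma} gives $\Hom_\D(S,X[n])\cong H^n(V)$ for $n\leq0$.

Suppose that $\tau$ is generated by an object $T=(V,M,\varphi)$ of its co-heart. Since $S$ is a nonzero object of the heart, there is a nonzero morphism $T\to S$. By \eqref{eq.comma}, its component $u:V\to k$ is nonzero, and hence a split epimorphism in $\D(k)$. Choose $\alpha$ with $\Phi_\alpha(M)=0$.

Let $A$ be a vector space with a basis $x=(x_i)_{i<\lambda_\alpha}$. Then $\pi_\alpha(x)\neq0$. So we can make $A$ into an object of $\A$ with $e_\alpha(x)=x$ and $f_\beta=0$ for $\beta\neq\alpha$. The element $x\in\operatorname{Ker}(1-e_\alpha)$ defines a morphism $\xi:k\to\Phi(A)$ with nonzero $\alpha$-component. The object $Y=(k,A[1],\xi)$ fits into a triangle
$$(0,A[1],0)\longrightarrow Y\longrightarrow S\longrightarrow(0,A[2],0).$$
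As $T$ is in the co-heart, the morphism $T\to S$ lifts to $Y$. Hence $\xi u=\Phi(v)[-1]\varphi$ for some $v:M\to A[1]$. The $\alpha$-component of the left hand side is nonzero, because $u$ is a split epimorphism. That of the right hand side factors through $\Phi_\alpha(M)[-1]=0$. This is a contradiction.
\end{proof}

\section{A heart which is not locally small}\label{sect.large}

We finish by answering \cite[Question 1]{NSZ}. As in \cite{CN}, the category will be a union of derived categories of modules, indexed by all ordinals. Our embeddings are given by derived coinduction, and the point is to show that coproducts and truncations stabilize along them.

\begin{thm}\label{thm.large}
There is a triangulated category with products and coproducts and a nondegenerate t-structure in it which is generated by two objects and also by its co-heart, and whose heart is not locally small. In particular, this t-structure is not partial silting.
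\end{thm}

Let $k$ be a field and let $\gamma\geq1$ be an ordinal. An object $V$ of $\Rep_\gamma$ consists of vector spaces $V(\delta)$ for $\delta<\gamma$, and linear maps $a_{\delta\epsilon},b_{\delta\epsilon}:V(\delta)\to V(\epsilon)$ for $\epsilon<\delta$, such that
$$a_{\epsilon\zeta}\circ x_{\delta\epsilon}=x_{\delta\zeta},\qquad b_{\epsilon\zeta}\circ x_{\delta\epsilon}=0\qquad(x\in\{a,b\},\ \zeta<\epsilon<\delta).$$
These rules are associative. So $\Rep_\gamma$ is the module category of a small $k$-linear category, whose endomorphism rings are $k$ and whose morphisms from $\delta$ to $\epsilon<\delta$ have the basis $a_{\delta\epsilon},b_{\delta\epsilon}$. We also consider representations defined on all ordinals, and use the same letter for their restrictions. The spaces $V(\delta)$ with $\delta<\beta$ form a subrepresentation $V_{<\beta}$. We put $V_{\geq\beta}=V/V_{<\beta}$.

Let $L_\delta$ be the simple representation at $\delta$, and let $P_\delta$ be the projective one corepresenting $V\mapsto V(\delta)$. Let $C_\delta$ have $k$ at each $\epsilon<\delta$ and zero elsewhere, with $a=1$ and $b=0$ between its nonzero spaces. The arrows $a$ and $b$ starting at $\delta$ span two copies of $C_\delta$ in $P_\delta$, and we have an exact sequence
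\begin{equation}\label{eq.rad}
0\longrightarrow C_\delta\oplus C_\delta\longrightarrow P_\delta\longrightarrow L_\delta\longrightarrow0.
\end{equation}
The quotient of $P_\delta$ by the second copy is $C_{\delta+1}$. Hence the inclusion $C_\delta\to C_{\delta+1}$, whose cokernel is $L_\delta$, factors through $P_\delta$.

Define $S$ by $S(0)=ks$ and $S(\delta)=ks\oplus kt$ for $\delta\geq1$, with
$$a(s)=s,\qquad a(t)=0,\qquad b(s)=0,\qquad b(t)=s.$$
For a vector space $W$, each linear map $g:V(0)\to W$ extends uniquely to a morphism $V\to S\otimes W$, by $v\mapsto s\otimes g(av)+t\otimes g(bv)$. So $S\otimes W$ is injective, and $\RHom(L_\delta,S\otimes W)=0$ for $\delta\geq1$. For $\beta\geq1$, call $V$ \emph{$\beta$-standard} if $V_{\geq\beta}\cong(S\otimes W)_{\geq\beta}$ for some vector space $W$. This property is preserved by direct sums.

Put $\D_\gamma=\D(\Rep_\gamma)$. For $\beta\leq\gamma$, the restriction $\D_\gamma\to\D_\beta$ has a fully faithful right adjoint $R_{\beta\gamma}$.

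\begin{lem}\label{lem.standard}
Let $M\in\D_\gamma$. The following assertions hold:
\begin{enumerate}
\item If $M(\epsilon)$ is acyclic for all $\epsilon<\delta$, then $\RHom(V_{<\delta},M)=0$ for all $V$, and $\RHom(L_\delta,M)\cong M(\delta)$.
\item If $M$ is in the essential image of $R_{\beta\gamma}$, then all $H^n(M)$ are $\beta$-standard.
\item If all $H^n(M)$ are $\beta$-standard and $\beta+\omega\leq\gamma$, then $M$ is in the essential image of $R_{\beta+\omega,\gamma}$.
\end{enumerate}
\end{lem}
\begin{proof}
1) The representation $V_{<\delta}$ has a projective resolution by direct sums of objects $P_\epsilon$ with $\epsilon<\delta$. This gives the first claim, and the second follows from \eqref{eq.rad}.

2) For a homotopically injective complex $J$ over $\Rep_\beta$, the value of $R_{\beta\gamma}J$ at $\delta$ is the complex $\Hom(P_\delta|_\beta,J)$. If $\delta\geq\beta$, then $P_\delta|_\beta=C_\beta\oplus C_\beta$. So this value is $W\oplus W$, with $W=\Hom(C_\beta,J)$. Between such vertices, an arrow $x\in\{a,b\}$ acts by $(w_a,w_b)\mapsto(w_x,0)$. Thus $(R_{\beta\gamma}J)_{\geq\beta}\cong(S\otimes W)_{\geq\beta}$ as complexes.

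3) Put $\beta'=\beta+\omega$. We first prove that $\RHom(L_\delta,M)=0$ for $\beta'\leq\delta<\gamma$.

Let $V$ be a representation with $V=V_{<\beta}$. For $\delta\geq\beta$ we have $\RHom(P_\delta,V)=0$. Hence the restriction map $\RHom(C_{\delta+1},V)\to\RHom(C_\delta,V)$ is zero, and \eqref{eq.rad} gives
$$\RHom(L_\delta,V)\cong\RHom(C_\delta,V)^2[-1].$$
Since $C_{\beta'}$ is the union of the $C_{\beta+n}$, the Milnor sequence shows that $\RHom(C_{\beta'},V)=0$. For $\delta\geq\beta'$, the quotient $C_\delta/C_{\beta'}$ has a continuous filtration with factors $L_\epsilon$, where $\beta'\leq\epsilon<\delta$. By Eklof's lemma \cite[Lemma 6.2]{GT} and dimension shifting, the vanishing of $\RHom(?,V)$ passes from the factors of such a filtration to its union. Transfinite induction on $\delta\geq\beta'$ now gives $\RHom(C_\delta,V)=0$ and $\RHom(L_\delta,V)=0$.

The functor $\RHom(L_\delta,?)$ also kills $S\otimes W$. So it kills $(S\otimes W)_{\geq\beta}$, and hence every $\beta$-standard representation. It therefore kills each bounded below complex $\tau^{\geq-n}M$. It kills $M$ as well, since $M\cong\Holim\tau^{\geq-n}M$ in the derived category of a module category.

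Let $Z$ be the cone of the unit $M\to R_{\beta'\gamma}(M|_{\beta'})$. For $\delta<\beta'$, the complex $Z(\delta)$ is acyclic. For $\delta\geq\beta'$, we have $\RHom(L_\delta,Z)=0$ by the above and by adjunction. Assertion 1 and transfinite induction show that all $Z(\delta)$ are acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.large}]
Identify $\D_\beta$ with a full triangulated subcategory of $\D_\gamma$ through $R_{\beta\gamma}$, and let $\D$ be the union of all the $\D_\gamma$. It is a triangulated category with Hom sets. It has products, because the inclusions are right adjoints. Restriction is left inverse to inclusion. So each $M\in\D$ has a well defined value $M(\delta)\in\D(k)$ at every ordinal $\delta$, computed in any large enough $\D_\gamma$.

\emph{Coproducts.} Let $(M_i)$ be a family in $\D_\beta$, and let $\gamma\geq\beta+\omega$. By assertion 2 of Lemma \ref{lem.standard}, its coproduct in $\D_\gamma$ has $\beta$-standard cohomology. By assertion 3, this coproduct lies in $\D_{\beta+\omega}$. Hence the coproduct formed in $\D_{\beta+\omega}$ is a coproduct in every larger $\D_\gamma$, and so in $\D$.

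\emph{The t-structure.} Let $\D^{\leq0}$ consist of the objects $M$ with $M(\delta)\in\D^{\leq0}(k)$ for all $\delta$, and define $\D^{\geq0}$ similarly. The required orthogonality holds in each large $\D_\gamma$. Let $M\in\D_\beta$ and $\gamma\geq\beta+\omega$. By Lemma \ref{lem.standard}, the standard truncation triangle of $M$ in $\D_\gamma$ lies in $\D_{\beta+\omega}$. It therefore agrees with its restriction, which is the standard truncation triangle in $\D_{\beta+\omega}$. As $\gamma$ is arbitrary, the outer terms of the latter triangle lie in $\D^{\leq0}$ and $\D^{\geq1}$. We obtain a t-structure $\tau$, which is clearly nondegenerate.

In the same way, a representation defined on all ordinals and $\beta$-standard for some $\beta$ gives an object of the heart. Its image in each large $\D_\gamma$ is the restriction of the representation. This applies to $S$, $S_{<\delta}$, $S_{\geq\delta}$, $P_\delta$ and $L_\delta$. The triangles $S_{<\delta}\to S\to S_{\geq\delta}\stackrel{+}{\to}$ show that the $S_{<\delta}$ are subobjects of $S$ in the heart. They are pairwise nonisomorphic, so the heart is not locally small. In particular it has no generator, and $\tau$ is not partial silting.

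\emph{Generation by the co-heart.} We have $\Hom_\D(P_\delta,M[n])\cong H^n(M(\delta))$. So the $P_\delta$ lie in the co-heart and generate $\tau$.

\emph{Generation by $S$ and $P_0$.} Both objects lie in the aisle. By truncating, it suffices to show that each nonzero $M\in\D^{\leq0}$ receives a nonzero morphism from $(S\oplus P_0)[n]$ for some $n\geq0$. Let $\delta$ be the least ordinal such that $M(\delta)$ is not acyclic. Then $M(\delta)$ has nonzero cohomology in some degree $\leq0$. If $\delta=0$, we are done, since $\RHom(P_0,M)\cong M(0)$.

Let $\delta\geq1$. By Lemma \ref{lem.standard}(1), we have $\RHom(S,M)\cong\RHom(S_{\geq\delta},M)$. The vector $t\in S(\delta)$ spans a copy of $L_\delta$ in $S_{\geq\delta}$. This copy is a direct summand, because all structure maps of $S$ take values in the lines $ks$. Hence $\RHom(L_\delta,M)\cong M(\delta)$ is a direct summand of $\RHom(S,M)$, which completes the proof.
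\end{proof}

\end{document}
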